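\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\RM{\mathbb{R}}
\def\HM{\mathbb{H}}
\def\Ric{\mathrm{Ric}}
\def\scal{\mathrm{scal}}
\def\tr{\mathrm{tr}}
\def\id{\mathrm{id}}
\def\II{\mathrm{II}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\Spin{\mathrm{Spin}}
\def\so{\mathfrak{so}}
\def\spa{\mathfrak{sp}}
\def\frakg{\mathfrak{g}}

\newtheorem{ath}{Theorem}[section]
\newtheorem{elem}[ath]{Lemma}
\theoremstyle{definition}
\newtheorem{ere}[ath]{Remark}

\title[Extrinsic hyperspheres and quaternion-K\"ahler manifolds]
{A pointwise obstruction to extrinsic hyperspheres in
quaternion-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Jentsch, Moroianu and Semmelmann
that quaternion-K\"ahler manifolds of non-zero scalar curvature contain no
extrinsic hyperspheres. It consists of the Codazzi equation and a rank count
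in one tangent space, and it excludes all totally umbilical hypersurfaces
without any completeness assumption. We also shorten the proof of their
theorem on totally geodesic hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

Extrinsic spheres, defined by Nomizu and Yano~\cite{ny}, are the totally
umbilical submanifolds whose mean curvature vector is parallel and non-zero.
Those of codimension one are called extrinsic hyperspheres. They are
plentiful in spaces of constant curvature, but other classical geometries
tend to exclude them. Tashiro and Tachibana~\cite{tt} showed that non-flat
complex space forms of complex dimension at least two have no totally
umbilical hypersurfaces, and Chen~\cite{chen} classified the totally
umbilical submanifolds of quaternionic space forms.

Jentsch, Moroianu and Semmelmann~\cite{jms} studied the question for
manifolds with special holonomy. Their main theorem,
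\cite[Theorem~1.1]{jms}, rules out extrinsic hyperspheres in
quaternion-K\"ahler manifolds of non-zero scalar curvature. Here
{\it quaternion-K\"ahler} means that the dimension is $4m\ge 8$ and the
restricted holonomy group lies in $\Sp(m)\cdot\Sp(1)$. We prove the theorem
in the following stronger form, in which neither the manifold nor the
hypersurface has to be complete.

\begin{ath}\label{qk}
If a quaternion-K\"ahler manifold contains a totally umbilical hypersurface,
then its scalar curvature is zero. In particular, a quaternion-K\"ahler
manifold of non-zero scalar curvature has no extrinsic hyperspheres and no
totally geodesic hypersurfaces.
\end{ath}

The proof in~\cite{jms}, the only earlier one known to us, turns the parallel
$4$-form into a special Killing form on the hypersurface and passes to the
metric cone. It then goes through the classification of special Killing
forms~\cite{uwe}, which rests on Gallot's theorem~\cite{gallot} and on the
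Berger--Simons holonomy theorem, and which requires the hypersurface to be
complete.

None of this is used here. Our observation is that, if $N$ is the unit normal,
the Codazzi equation forces every curvature endomorphism $\bar R(N,V)$ to have
rank at most two, while $\spa(m)\oplus\spa(1)$ has no non-zero element of such
small rank. So the Ricci curvature vanishes in the direction $N$. Apart from
the general properties of curvature tensors, the only input is the classical
fact, also used in~\cite{jms}, that quaternion-K\"ahler metrics are Einstein.

Testing the Codazzi equation against the ambient curvature is the standard
method in space forms (cf.~\cite{tt,chen}), where the curvature tensor is
known explicitly. The rank count makes such a formula unnecessary. A related
degeneracy of the curvature was obtained by Ivanov, Minchev and
Vassilev~\cite[Theorem~3.10]{imv} along quaternionic contact hypersurfaces of
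hyperk\"ahler manifolds. For holonomy $\mathrm{G}_2$ and $\Spin(7)$, the
non-existence results of~\cite{jms} were reproved with spinors by Gro{\ss}e
and Nakad~\cite{gn}.

Finally, we return to the second theorem of~\cite{jms}, which concerns totally
geodesic hypersurfaces. Its general form is the following.

\begin{ath}\label{tg}
If a locally irreducible Einstein manifold of dimension $n+1$ contains a
totally geodesic hypersurface, then its restricted holonomy group is
$\SO(n+1)$.
\end{ath}

For this statement we keep the strategy of~\cite{jms}, based on a reflection
principle of Koiso~\cite{koiso}, whose proof we include. The simplification
is that one commutator replaces the theory of symmetric pairs. The proof of
Theorem~\ref{qk} is independent of this part.

\section{Preliminaries}

Let $(\bar M,\bar g)$ be a connected Riemannian manifold of dimension $n+1$,
with Levi-Civita connection $\bar\nabla$ and curvature
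$\bar R(X,Y)=[\bar\nabla_X,\bar\nabla_Y]-\bar\nabla_{[X,Y]}$. We also write
$\langle\cdot,\cdot\rangle$ for $\bar g$. A hypersurface $M\subset\bar M$ with
local unit normal field $N$ is {\it totally umbilical} if there is a function
$\lambda$ such that
\begin{equation}\label{umb}
\bar\nabla_XN=-\lambda X\qquad\text{for all } X\in TM .
\end{equation}
Extrinsic hyperspheres have constant $\lambda\neq0$, and totally geodesic
hypersurfaces have $\lambda=0$. We need the following well-known form of the
Codazzi equation.

\begin{elem}\label{codazzi}
If $M$ is a totally umbilical hypersurface of an Einstein manifold and
$n\ge2$, then $\bar R(X,Y)N=0$ for all $X,Y$ tangent to $M$.
\end{elem}

\begin{proof}
Differentiating \eqref{umb} gives $\bar R(X,Y)N=Y(\lambda)X-X(\lambda)Y$.
The trace over $X$ is $(n-1)\,Y(\lambda)=\overline{\Ric}(Y,N)=0$.
Hence $d\lambda=0$, and the claim follows.
\end{proof}

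Suppose now that $\bar M$ is quaternion-K\"ahler, with $n+1=4m\ge8$. We
identify a tangent space with $\HM^m$ in such a way that the holonomy algebra,
and with it every endomorphism $\bar R(U,V)$, lies in $\spa(m)\oplus\spa(1)$.
The summand $\spa(1)$ is spanned by three anticommuting complex structures
$I$, $J$, $K=IJ$, and $\spa(m)$ commutes with them. Every non-zero element of
$\spa(1)$ is invertible, because $(aI+bJ+cK)^2=-(a^2+b^2+c^2)\,\id$.

By a theorem of Berger, every quaternion-K\"ahler manifold of dimension
$4m\ge8$ is Einstein (see \cite[Theorem~14.39]{besse}).

\section{Extrinsic hyperspheres}

In this section we prove Theorem~\ref{qk}. Ranks and dimensions are taken
over $\RM$.

\subsection{Endomorphisms of small rank}

\begin{elem}\label{rank}
Let $m\ge2$. If $A\in\spa(m)\oplus\spa(1)$ has rank at most $2$, then $A=0$.
\end{elem}

\begin{proof}
For $q\in\spa(1)$, the commutator $Aq-qA$ lies in $\spa(1)$ and has rank at
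most $4<4m$. It is not invertible, so it is zero. Thus $A$ commutes with
$I,J,K$, and its image is a quaternionic subspace of dimension at most $2$.
Such a subspace is zero.
\end{proof}

\subsection{Quaternion-K\"ahler manifolds}

\begin{proof}[Proof of Theorem~\ref{qk}]
Let $M$ be a totally umbilical hypersurface and let $p\in M$. Take any
$V\in T_p\bar M$ and put $A:=\bar R(N,V)\in\spa(m)\oplus\spa(1)$. By the pair
symmetry of $\bar R$ and Lemma~\ref{codazzi},
$$
\langle AX,Y\rangle=\langle\bar R(X,Y)N,V\rangle=0
\qquad\text{for all }X,Y\in T_pM .
$$
So $A$ maps the hyperplane $T_pM$ into the line $\RM N$, and therefore has rank
at most $2$. Lemma~\ref{rank} gives $A=0$. Since $V$ was arbitrary,
$\overline{\Ric}(N,N)=0$, and since $\bar g$ is Einstein, $\scal_{\bar g}=0$.
\end{proof}

\begin{ere}
We only used that $\bar R(X,Y)N=0$ for $X,Y\in T_pM$ at a single point $p$.
For an arbitrary hypersurface with second fundamental form $\II$, the Codazzi
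equation shows that this holds exactly when $\nabla\II$ is totally symmetric
at $p$. Hence, in a quaternion-K\"ahler manifold of non-zero scalar curvature,
$\nabla\II$ is nowhere totally symmetric. In particular no hypersurface has
parallel second fundamental form. The conditions $m\ge2$ and
$\scal_{\bar g}\ne0$ are both needed, as the round hyperspheres of $S^4$ and
of $\HM^m$ show.
\end{ere}

\section{Totally geodesic hypersurfaces}

In this section we prove Theorem~\ref{tg}. Local irreducibility means that the
restricted holonomy group acts irreducibly. The case $n=1$ is then trivial,
so we assume $n\ge2$.

We use two standard results. An Einstein metric in dimension at least three is
real analytic in harmonic and in normal coordinates (DeTurck--Kazdan, see
\cite[Theorem~5.26]{besse}). For a real analytic metric, the holonomy algebra
$\frakg$ at a point $p$ is spanned by the endomorphisms
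$(\bar\nabla^k_{V_1,\dots,V_k}\bar R)(U,V)$ at $p$, with $k\ge0$
(see \cite[Theorems~II.10.8 and~III.9.2]{kn}).

\subsection{Reflections}

The next lemma is due to Koiso~\cite[Remark~7]{koiso}.

\begin{elem}\label{reflect}
Let $M$ be a totally geodesic hypersurface of an Einstein manifold and let
$p\in M$. Then the orthogonal reflection $\rho$ of $T_p\bar M$ in $T_pM$ is the
differential of a local isometry fixing $p$. In particular
$\rho\,\frakg\,\rho=\frakg$.
\end{elem}

\begin{proof}
Near $p$ the hypersurface is the image under $\exp_p$ of a ball in $T_pM$, so
it is analytic. In the analytic coordinates $(t,x)\mapsto\exp_x(tN_x)$ we have
$\bar g=dt^2+g_t$ with $\dot g_0=0$. By the Gau{\ss} and Riccati equations, the
tangential part of $\overline{\Ric}=c\,\bar g$ reads, in matrix notation,
$$
\ddot g_t=2\,\Ric(g_t)-2c\,g_t+\dot g_t\,g_t^{-1}\dot g_t
-\tfrac12\,\tr(g_t^{-1}\dot g_t)\,\dot g_t .
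$$
This equation determines recursively all $t$-derivatives at $t=0$ from $g_0$
and $\dot g_0$. The family $g_{-t}$ satisfies the same equation with the same
initial data, so $g_{-t}=g_t$ by analyticity. Thus $(t,x)\mapsto(-t,x)$ is a
local isometry. Its differential $\rho$ preserves all the tensors
$\bar\nabla^k\bar R$ at $p$, and hence normalizes $\frakg$.
\end{proof}

\subsection{Irreducible manifolds}

\begin{proof}[Proof of Theorem~\ref{tg}]
We work in $T_p\bar M$ and write
$(u\wedge v)w=\langle u,w\rangle v-\langle v,w\rangle u$. Consider the subspace
$$
W:=\{w\in T_p\bar M\ |\ N\wedge w\in\frakg\},
$$
which contains $N$. For $A\in\frakg$ we have $2\,N\wedge AN=A-\rho A\rho$, and
this lies in $\frakg$ by Lemma~\ref{reflect}. Hence $\frakg N\subset W$. If
$w\in W$ is orthogonal to $N$, then $w=(N\wedge w)N$, so
$$
Aw=[A,N\wedge w]N-\langle w,AN\rangle N\ \in\ \frakg N+\RM N\ \subset\ W .
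$$
Thus $W$ is $\frakg$-invariant, and $W=T_p\bar M$ by irreducibility. Since
$[N\wedge u,N\wedge v]=u\wedge v$ for $u,v\perp N$, we obtain
$\frakg=\so(n+1)$.
\end{proof}

This covers the list in \cite[Theorem~1.2]{jms}. Indeed, the following
manifolds are Einstein and have irreducible restricted holonomy different from
$\SO(n+1)$:
\begin{enumerate}
\item locally irreducible K\"ahler--Einstein manifolds of complex dimension at
least two;
\item locally irreducible quaternion-K\"ahler manifolds;
\item manifolds with holonomy $\mathrm{G}_2$ or $\Spin(7)$;
\item locally irreducible symmetric spaces of non-constant curvature.
\end{enumerate}
In the last case, holonomy $\SO(n+1)$ would force constant curvature, because
$\bar R$ is parallel and $\SO(n+1)$ is transitive on $2$-planes. The provisos
in (1) and (2) are implicit in~\cite{jms}; they exclude examples such as $S^2$
and $\HM^m$. Quaternion-K\"ahler manifolds of non-zero scalar curvature are
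also covered directly by Theorem~\ref{qk}.

\end{document}
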